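\documentclass{amsart}
\usepackage{amssymb,amsthm,enumerate}

\newcommand{\pf}{\noindent{\bf Proof:\ \ }}
\newcommand{\cqd}{{\hfill $\rule{2mm}{2mm}$}\vspace{3mm}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\ord}{\operatorname{ord}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[Milnor numbers of branches with a given semigroup]{The Milnor numbers of plane branches with a given semigroup in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Hefez, Rodrigues and Salom\~ao proved that the Milnor number of a plane branch equals the conductor of its semigroup $S$ when the characteristic $p$ divides no minimal generator of $S$. We drop this hypothesis and study the set of all Milnor numbers that occur with a given semigroup. If $p$ divides some generator, this set contains $\infty$, and it contains every large integer except in three situations, where we compute it. When $p$ is odd and does not divide both of the first two generators, we determine the set completely in terms of continued fractions: apart from one of those situations, it is a half-line with at most two integers removed. Without the condition on the first two generators, we show that arbitrarily many integers may be missing.

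\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$ and let $\R=k[[X,Y]]$. We write $I(f,h)=\dim_k\R/\langle f,h\rangle$. The {\em Milnor number} of $f$ is $\mu(f)=I(f_X,f_Y)\in\N\cup\{\infty\}$. One says that $f$ is {\em $\mu$-stable} if $\mu(uf)=\mu(f)$ for every unit $u$.

If $f$ is irreducible, the finite numbers $I(f,h)$ form its {\em semigroup of values} $S(f)$. Throughout the paper, $S=\langle v_0,\ldots,v_g\rangle$ is the semigroup of a singular branch, given by its minimal generators in increasing order, and $c=c(S)$ is its conductor. It is called {\em tame} if $p\nmid v_0\cdots v_g$, and {\em wild} otherwise. Our object is the set
\[
\M(S)=\{\mu(f);\ f\in\R \text{ irreducible},\ S(f)=S\}.
\]
The main theorem of \cite{HRS1} (see also \cite{HRS2}) says that $\M(S)=\{c\}$ if $S$ is tame. Wild semigroups behave quite differently.

\begin{example}\label{first}
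Let $p=7$ and $S=\langle 3,7\rangle$, so that $c=12$. The series $f=Y^3+X^7$ has $\mu(f)=\infty$, while $f+X^5Y$, $f+X^8$ and $f+X^9$ have Milnor numbers $13$, $14$ and $16$. We will see that $\M(S)=\{13,14,16,17,18,\ldots,\infty\}$.
\end{example}

In Section 2 we write $\mu(f)-c$ as a sum of contributions of certain parts of the resolution of $f$. In Section 3 we prove that these contributions can be prescribed independently of each other. Section 4 contains our main result, Theorem \ref{main}. For every $p$ and every wild $S$, it determines $\M(S)$ up to a finite set. For odd $p$ not dividing $\gcd(v_0,v_1)$, it determines $\M(S)$ exactly. In the other cases we do not, in general, identify the finite set, and Proposition \ref{gaps} shows that its size is unbounded. The two longest proofs occupy Sections 5 and 6.

The published work on this subject is mostly concerned with whether $\mu(f)=c$. The inequality $\mu(f)\geqslant c$ comes from Deligne's formula (\cite{De}, see also \cite{MW}). It is conjectured in \cite{HRS1} that equality forces $S$ to be tame. Garc\'ia Barroso and P\l oski proved this for $p>v_0$ in \cite{GP1}, and in \cite{GP2} for $g=1$ and for $p$ larger than all the integers $n_i$ defined below. Artal Bartolo and Cassou-Nogu\`es \cite{AC} extended the conjecture to reduced curves and proved further cases. The conjecture for branches is the assertion $c\notin\M(S)$ in Theorem \ref{main}; it is a local counterpart of Saito's criterion for tame reduction of curves \cite{Sa}. Our main concern is the rest of the set $\M(S)$.

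Several of our tools are borrowed. The idea that wild ramification is measured by the zeros of $df/f$ on a normal crossings model comes from the logarithmic conductor formula of Kato and Saito \cite{KS}; see also \cite{St}. Section 3 uses formal patching, in the spirit of \cite{HS}. Lemma \ref{newton} is a variant of Kouchnirenko's formula \cite{Ko}, and the perturbation of non-isolated singularities at the end of Section 5 follows an idea of Iomdin \cite{Io}. Newton polygons have been used to study jumps of Milnor numbers over $\mathbb C$, for instance in \cite{Bo}.

\section{Localization of $\mu(f)-c$}

Let $\theta$ be a section of a rank two bundle $\mathcal E$ on a regular surface over $k$, and let $L$ be a connected complete curve. If a curve of zeros of $\theta$ meets $L$ without being contained in it, put $\ind_L\theta=\infty$. Otherwise, let $D$ be the divisor of zeros of $\theta$ near $L$. For $q\in L$, let $\lambda_q$ be the colength of the ideal generated at $q$ by the two coefficients of $\theta$, divided by an equation of $D$. Put
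\[
\ind_L\theta=D\cdot(c_1(\mathcal E)-D)+\sum_{q\in L}\lambda_q.
\]
A finite index is unchanged if we add to $\theta$ a section vanishing to high order along $L$. We will use two standard facts.

\begin{enumerate}
\item[(I1)] On a projective surface, the same expression, taken over all the zeros of $\theta$, equals $c_2(\mathcal E)$.
\item[(I2)] Let $L$ be the exceptional curve of a resolution of a normal surface germ, and let $a,b$ be parameters of the germ. Then the index of the section $(a,b)$ of the trivial bundle is the colength of $\langle a,b\rangle$.
\end{enumerate}
For (I2), pass to general linear combinations, with divisors $D+C$ and $D+C'$. By the projection formula, the colength is $C\cdot(D+C')=-D^2+\sum\lambda_q$.

For a sequence of blowing-ups over the origin, we denote by $E$ the reduced exceptional divisor and by $K$ the relative canonical divisor. Differential forms are regarded as sections of $\Omega^1(\log E)$, whose first Chern class is $K+E$.

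\begin{lemma}\label{index}
One has $\ind_E(df)=\mu(f)-1$.
\end{lemma}
\pf Each side is infinite exactly when $df$ vanishes along a curve through the origin. In the finite case, approximate $df$ by a polynomial form, and view it as a section with finitely many zeros of $\Omega^1_{\mathbb P^2}\otimes\mathcal L$, for some line bundle $\mathcal L$. Apply (I1) on $\mathbb P^2$ and on its blowing-up $\Sigma$. Since $\mathcal L$ is trivial near $E$, we get
\[
\ind_E(df)-\mu(f)=c_2(\Omega^1_\Sigma(\log E))-c_2(\Omega^1_{\mathbb P^2})=\chi(\Sigma\setminus E)-\chi(\mathbb P^2)=-1 .
\]
\cqd

Put $e_i=\gcd(v_0,\ldots,v_i)$ and $N_0=0$. For $1\leqslant i\leqslant g$, put
\[
n_i=e_{i-1}/e_i,\qquad N_i=n_iv_i,\qquad m_i=(v_i-N_{i-1})/e_i .
\]
The positive integers $n_i$ and $m_i$ are coprime, and these pairs determine $S$.

We recall the shape of the minimal embedded resolution of a branch $f$ with semigroup $S$ (cf. \cite{Ca} and \cite{AC}, Sections 1, 2 and 5). It is a composition of $g$ toric modifications. At the centre of the $i$-th one there are coordinates $\xi,\eta$, of weights $n_i,m_i$, such that
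\begin{equation}\label{chart}
f=\kappa\,\xi^{N_{i-1}}\big((\eta^{n_i}-\xi^{m_i})^{e_i}+\text{terms of higher weight}\big),\qquad \kappa\in k^*.
\end{equation}
The modification is given by the minimal regular fan containing the ray $(n_i,m_i)$. This ray defines a curve $B_i$ with coordinate $z=\eta^{n_i}/\xi^{m_i}$, along which $f$ has order $N_i$. The strict transform meets $B_i$ at $z=1$. For $i<g$ this point is the next centre, and the next $\xi$ is an equation of $B_i$.

The other curves created at the $i$-th step form a chain $L_i$ attached at $z=0$ and a chain $R_i$ attached at $z=\infty$. If the latter is empty, $R_i$ denotes the point $z=\infty$. We set $B_i^\circ=B_i\setminus\{0,1,\infty\}$.

\begin{definition}
Let $j$ be the least index with $p\nmid v_j$. The {\em sites} of $S$ are the chains $L_i$ with $i>j$ and $p\mid v_i$ and, if $j\geqslant1$, the connected curve
\[
L_0=R_j\cup\bigcup_{1\leqslant i<j}(R_i\cup B_i\cup L_i).
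\]
For a site $L$ we put $\sigma_L(f)=\ind_L(df/f)$.
\end{definition}

The sites are pairwise disjoint, and there are none exactly when $S$ is tame. The next result therefore contains the theorem of \cite{HRS1}.

\begin{proposition}\label{local}
One has $\mu(f)=c+\sum_L\sigma_L(f)$, where $L$ runs over the sites.
\end{proposition}
\pf Let $\omega=df/f$. By (\ref{chart}), $f$ is $\xi^{v_i}$ times a unit near $L_i$, and $\xi^{N_{i-1}}\eta^{e_{i-1}}$ times a unit near $R_i$. These units are series in monomials which, except for $1$, vanish on the chain in question. Hence, in the basis $d\xi/\xi$, $d\eta/\eta$, the form $\omega$ restricts to
\[
v_i\frac{d\xi}{\xi}\ \text{ on } L_i,\qquad
N_{i-1}\frac{d\xi}{\xi}+e_{i-1}\frac{d\eta}{\eta}\ \text{ on } R_i,
\]
\[
v_i\frac{d\xi}{\xi}+\frac{e_iz}{z-1}\Big(n_i\frac{d\eta}{\eta}-m_i\frac{d\xi}{\xi}\Big)\ \text{ on } B_i^\circ .
\]
The last form has no zero if $i>j$, because then $p\nmid e_in_i$. If $i=j$, then $p\mid n_j$ and $v_j\equiv e_jm_j\not\equiv0 \bmod p$, so it equals $v_j(1-z)^{-1}d\xi/\xi$ and again has no zero. Thus the zeros of $\omega$ on $E$ lie in the sites. The formulas also show that $\omega$ vanishes along every component of $L_0$.

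Let $F$ be the exceptional part of the divisor of $f$. Where the strict transform meets $E$, there are coordinates with $f=\tau^{N_g}w$, and $df/\tau^{N_g}$ does not vanish. Elsewhere $df=f\omega$. So the two sides of the formula are infinite together. If they are finite, the divisor of zeros of $df$ is $F+D$, where $D$ is that of $\omega$. We have $F\cdot D=0$ and $F\cdot E=-1$. Moreover $F\cdot(K-F)=\sum r(r-1)=c$, where $r$ runs over the multiplicity sequence of $f$. Hence $\ind_E(df)=c-1+\sum_L\sigma_L(f)$, and Lemma \ref{index} applies. \cqd

Let $n\geqslant2$ and $m\geqslant 1$ be coprime, with $p\nmid n$. Denote by $\Lambda\subset k[[x,y]]$ the ring of series in the monomials $x^ay^b$ with $a\equiv mb \bmod n$. It is the invariant ring of a cyclic group of order $n$. We call $h\in\Lambda$ {\em admissible} if $\ord h(0,y)=n$, and we define
\[
\sigma(h)=\tfrac1n\, I(xh_x,h_y)>0,\qquad V(n,m)=\{\sigma(h);\ h \text{ admissible}\}.
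\]
An equivariant change of the variable $y$ preserves $\sigma$. By such a change we may reach the normal form
\begin{equation}\label{normal}
h=y^n+a_{n-2}(x)y^{n-2}+\cdots+a_0(x),\qquad a_i(0)=0 .
\end{equation}
Indeed, first extract an $n$-th root of $h(0,y)$. Then, for $r=1,2,\ldots$, remove the terms $x^ry^{n-1}\varphi(y)$ by $y\mapsto y-x^r\varphi(y)/n$.

We say that a site $L_i$ with $i\geqslant1$ has {\em type} $(n_i,m_i)$. If $j=1$, we say that $L_0$ has type $(m_1,n_1)$. In both cases the first entry is prime to $p$. The only site without a type is $L_0$ when $j\geqslant2$, that is, when $p\mid\gcd(v_0,v_1)$.

\begin{lemma}\label{type}
If $L$ has type $(n,m)$, then $\sigma_L(f)\in V(n,m)$. For every site, $\sigma_L(f)>0$.
\end{lemma}
\pf Let $L=L_i$ with $i\geqslant1$; for $L_0$ and $j=1$, exchange $\xi$ and $\eta$. The chain $L$ contracts to a toric point with complete local ring $\Lambda$, where $\xi=x^n$, $\eta=x^my$ and $z=y^n$. Up to a constant, $f=\xi^{v_i}(1+h)$ with $1+h(0,y)=(1-y^n)^{e_i}$. So $h$ is admissible and $df/f=dh/(1+h)$.

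We claim that $\ind_L(dh)=\sigma(h)$ for every admissible $h$. The quotient map is \'etale off the origin, so the two sides are infinite together. In the finite case we may assume, after a perturbation of high order, that $h_x(x,0)\neq0$. Add to $E$ the strict transform $C$ of $\eta=0$. The bundle of logarithmic forms becomes trivial, and by (I2) the index becomes $\frac1nI(xh_x,yh_y)$.

Near $C\cap L$, write $dh=\tau^r(A\,d\tau/\tau+A'dw)$, where $L$ is $\tau=0$, $C$ is $w=0$, and $r$ is maximal. Adding $C$ increases $D\cdot c_1$ by $r$ and the local colength by $I(A,w)$. The total increase is the order of $\tau^rA$ on $C$, which is $\frac1nI(xh_x,y)$. Subtracting proves the claim.

It remains to see that $\sigma_{L_0}(f)>0$, and we may assume it is finite. The divisor $D$ of zeros of $df/f$ near $L_0$ has support $L_0$. Write $D=\sum a_qE_q^*$, where $q$ runs over the points blown up and $E_q^*$ is the total transform of the exceptional curve of $q$. The coefficient of $E_q^*$ in $K+E$ is $2$ for the origin $o$, $1$ for the other free points and $0$ for satellite points. Hence
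\[
D\cdot(K+E-D)=a_o(a_o-2)+\sum_{q\neq o\ \rm free}a_q(a_q-1)+\sum_{q\ \rm satellite}a_q^2 .
\]
The end curve of $L_j$ is not in $L_0$, and it comes from a free point $q$ on a component of $L_0$. For this point $a_q\leqslant-1$, so the right hand side is at least $-1+2$. \cqd

\section{Variation of the local contributions}

For a site $L$, let $V_L$ be the set of values of $\sigma_L(f)$ as $f$ runs over the branches with semigroup $S$. For $j\geqslant 1$, let $S_j=\langle v_0/e_j,\ldots,v_j/e_j\rangle$. Its pairs are $(n_i,m_i)$ for $i\leqslant j$, and its only site is $L_0$.

\begin{theorem}\label{patch}
One has $\M(S)=c+\sum_LV_L$, as a sum of sets. If $L$ has type $(n,m)$, then $V_L=V(n,m)$. If $j\geqslant1$, then $V_{L_0}\supset\M(S_j)-c(S_j)$.
\end{theorem}
\pf Each site $L$ is attached to a single curve $B$, namely $B_i$ for $L_i$ and $B_j$ for $L_0$. The sets $L\cup B^\circ$ are open in $E$ and pairwise disjoint. By a {\em piece} for $L$ we mean the formal completion $\mathfrak U$ of a surface along a copy of $L\cup B^\circ$, with a function $t$, obtained in one of the following ways.
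\begin{enumerate}[{\rm (a)}]
\item Take the resolution of any branch $f'$ with semigroup $S$, and $t=f'$.
\item If $L$ has a type, take the corresponding toric modification and $t=\xi^{v_i}(1-h)^{e_i}$, or $t=\eta^{v_0}(1-h)^{e_1}$ for $L_0$. Here $h\in\Lambda$ is a polynomial of the form (\ref{normal}).
\item If $L=L_0$, take the resolution of a branch $f'$ with semigroup $S_j$, and $t=(f')^{e_j}$.
\end{enumerate}
In all cases $t$ vanishes only on $L\cup B^\circ$, with the multiplicities prescribed by $S$. The index of $dt/t$ along $L$ is $\sigma_L(f')$, $\sigma(h)$ and $\mu(f')-c(S_j)$, respectively. Polynomials $h$ give all of $V(n,m)$: the finite values by truncation, and $\infty$ by $h=y^n$. In view of Section 2, it suffices to show that, given one piece for each site, some branch with semigroup $S$ has their indices as its contributions.\medskip

\noindent{\bf Claim:} {\em Any two pieces for $L$ are isomorphic over $B^\circ$, by an isomorphism which preserves $t$ and is the identity on $B^\circ$.}\medskip

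Let $\tau$ be a Laurent monomial of weight one in $\xi,\eta$, and let $A=k[z,z^{-1},(z-1)^{-1}]$. Over $B^\circ$, a piece is the formal spectrum of $A[[\tau]]$. After multiplying $\tau$ by a constant, we have
\[
t=\tau^{N}\big(F_0(z)+\tau F_1(z)+\cdots\big),\qquad F_0=z^a(z-1)^{e},
\]
where $N$, $a$ and $e$ do not depend on the piece, and $p\mid N$. So $dt/t$ restricts to $dF_0/F_0$ on $B^\circ$. We saw in the proof of Proposition \ref{local} that this form has no zero, so $dF_0/dz$ is a unit of $A$. By Hensel's lemma there is $\tilde z\equiv z \bmod \tau$ with $t=\tau^NF_0(\tilde z)$. This proves the claim.\medskip

Choose a polynomial $f$ with $S(f)=S$. Blow up $\mathbb P^2$ so as to resolve both the singularity of $f$ at the origin and the base points of the pencil $f=t$. Completing along the connected component of the fibre $t=0$ which contains $E$, we obtain a regular formal surface, proper and flat over $k[[t]]$. Remove each site $L$ from it and, by the Claim, glue the chosen piece along $B^\circ$.

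The result is again regular, flat and proper over $k[[t]]$: its reduced fibre is the old one, with each $L$ replaced by a copy. An ample line bundle on this fibre lifts to all its thickenings, since $H^2$ vanishes on a curve. By Grothendieck's algebraization theorem (\cite{Gr}, Th\'eor\`eme 5.4.5), the formal surface is the completion of a projective surface over $k[[t]]$, which is regular.

The special fibre contains a copy $E'$ of $E$, with the same multiplicities, met transversally at one point by a reduced component. The multiplicities determine the self-intersections, so these are also the same. By Castelnuovo's criterion (\cite{Li}, Theorem 9.3.8), the curves of $E'$ can be contracted, in the same order as those of $E$, to a regular point. Its complete local ring is isomorphic to $\R$, and $t$ becomes a branch with the same resolution graph as $f$, hence with semigroup $S$. Its contributions are computed on the completions along the sites, so they are the chosen indices. \cqd

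\section{Milnor numbers for plane branches with wild semigroups}

If $p\nmid\gcd(v_0,v_1)$, the sites correspond to the generators divisible by $p$. Accordingly, such a generator $v_i$ is said to have type $(n_i,m_i)$ if $i\geqslant1$, and $(m_1,n_1)$ if $i=0$. The {\em word} of a type $(n,m)$ is the sequence $[b_1,\ldots,b_\ell]$ of integers $b_i\geqslant2$ defined by
\[
\frac{n}{\overline m}=b_1-\cfrac{1}{b_2-\cfrac{1}{\cdots-1/b_\ell}}\ ,
\]
where $\overline m$ is the remainder of $m$ modulo $n$.

\begin{theorem}[Main Theorem]\label{main}
Let $S$ be a wild semigroup with conductor $c$.
\begin{enumerate}[{\rm (i)}]
\item All elements of $\M(S)$ are greater than $c$, and $\infty\in\M(S)$.
\item $\M(S)$ contains every sufficiently large integer, unless exactly one generator is divisible by $p$ and its type $(n,m)$ is in the list below. In those cases the finite values of $\mu-c$ are the positive integers which are
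\[
\begin{array}{ll}
\text{prime to } p, & \text{if } n=2;\\
\text{even or } \equiv1 \bmod 6, \text{ other than } 4 \text{ and } 8, & \text{if } p=2,\ n=3,\ \overline m=1;\\
\text{even or } \equiv5 \bmod 6, & \text{if } p=2,\ n=3,\ \overline m=2.
\end{array}
\]
\item Suppose that $p$ is odd, that $p\nmid\gcd(v_0,v_1)$, and that $S$ is not an exception in {\rm (ii)}. Let $s$ be the number of generators divisible by $p$, and let $[b_1,\ldots,b_\ell]$ be the concatenation of their words. Then
\[
\M(S)=\{c+\ell+\epsilon;\ \epsilon\in\N\setminus\G\}\cup\{\infty\},
\]
where $\N=\{0,1,2,\ldots\}$ and the set $\G\subset\{1,2,4,5\}$ is given by
\[
\begin{array}{lcl}
1\in\G &\Leftrightarrow& \text{all } b_i\geqslant4, \text{ or } p=3 \text{ and all } b_i\geqslant3;\\
2\in\G &\Leftrightarrow& s=1,\ p\geqslant5, \text{ and the word is } [3] \text{ or } [3,3];\\
4\in\G &\Leftrightarrow& s=1,\ p=3,\ \ell\leqslant2, \text{ and no } b_i \text{ equals } 2 \text{ or } 4;\\
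5\in\G &\Leftrightarrow& s=1,\ p=3, \text{ and the word is } [2,b] \text{ with } b\geqslant6,\ b\neq7.
\end{array}
\]
\end{enumerate}
\end{theorem}

We deduce it from the following statement about one site, which is proved in Section 5.

\begin{theorem}\label{site}
Let $(n,m)$ be a type, with word $[b_1,\ldots,b_\ell]$.
\begin{enumerate}[{\rm (a)}]
\item If $n=2$, or if $n=3$ and $p=2$, the finite elements of $V(n,m)$ are those listed in Theorem \ref{main}{\rm (ii)}.
\item If $p$ is odd and $n\geqslant3$, they are the numbers $\ell+\epsilon$ with $\epsilon\in\N\setminus\G$, where $\G$ is defined as above with $s=1$.
\item If $p=2$ and $n\geqslant5$, then $V(n,m)$ contains all large integers.
\end{enumerate}
Moreover, if $p\mid\gcd(v_0,v_1)$, then $V_{L_0}$ contains $\infty$ and all large integers.
\end{theorem}

\noindent{\bf Proof of Theorem \ref{main}:} We use $\M(S)=c+\sum V_L$. Assertion (i) follows from Lemma \ref{type}, the equality $\sigma(y^n)=\infty$ and the last part of Theorem \ref{site}. If there is only one site, (ii) and (iii) are contained in Theorem \ref{site}. So assume that there are at least two.

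Every $V_L$ has a finite element, so (ii) holds if some $V_L$ contains all large integers. Otherwise all sites are as in (a). For odd $p$, each $V_L$ then contains $1$ and $2$ and omits no two consecutive positive integers. For $p=2$, each contains an odd number and all large even numbers. In both cases the sum of two of them contains all large integers.

For (iii), consider the sets $V_L-\min V_L$. None of them omits two consecutive natural numbers. So if one of them contains $1$, their sum contains $\N$. If none contains $1$, neither does the sum. In that case each contains $\N\setminus\{1,4\}$, and the sum also contains $4=2+2$. \cqd

An individual branch with wild semigroup may be $\mu$-stable (\cite{HRS1}, Section 5). For a whole equisingularity class we have the following.

\begin{corollary}
The following are equivalent: {\rm (i)} $S$ is tame; {\rm (ii)} $c\in\M(S)$; {\rm (iii)} $\M(S)$ is a finite set; {\rm (iv)} every $f$ with semigroup $S$ has $\mu(f)<\infty$; {\rm (v)} every such $f$ is $\mu$-stable.
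\end{corollary}
\pf If $S$ is tame, then $\M(S)=\{c\}$ and all the conditions hold. If $S$ is wild, (ii), (iii) and (iv) fail by Theorem \ref{main}. Finally, (v) implies (iv), since $\mu(uf)<\infty$ for a general unit $u$ (\cite{HRS1}, Section 3). \cqd

\begin{example}
In Example \ref{first} the word is $[3]$, so $\G=\{2\}$. For $S=\langle4,6,25\rangle$ and $p=5$ the type is $(2,13)$, and the finite Milnor numbers are $28+r$ with $r>0$ and $5\nmid r$. For $S=\langle3,11\rangle$ and $p=3$ the word is $[4,3]$, and $\M(S)=\{22,24,25,26,\ldots,\infty\}$. The values found in \cite{HRS1} for these last two semigroups are $29,30,41$ and $24,30,\infty$, respectively.
\end{example}

In Theorem \ref{main}(iii), at most two integers above the minimum are missing. No bound of this kind holds for all the semigroups that are not exceptions in (ii), as we prove in Section 6.

\begin{proposition}\label{gaps}
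For every $r$ there are an odd prime $p$ and a semigroup $S$ with $p\mid\gcd(v_0,v_1)$ such that at least $r$ integers greater than $\min\M(S)$ do not belong to $\M(S)$.
\end{proposition}

\section{Proof of Theorem \ref{site}}

The monoid of monomials of $\Lambda$ has the well known minimal generators
\[
u_0=x^n,\quad u_1=x^{\overline m}y,\quad\ldots,\quad u_{\ell+1}=y^n,\qquad u_{i-1}u_{i+1}=u_i^{b_i}.
\]
We identify monomials with points of the lattice that they generate. Any two consecutive $u_i$ form a basis of this lattice, and lengths and areas refer to it.

An admissible $h$ is {\em prepared} if none of its monomials is a $p$-th power and $h(x,0)\neq0$. If $\sigma(h)<\infty$, we can make $h$ prepared without changing $\sigma(h)$: delete the $p$-th powers and, if needed, add a high power of $u_0$. The Newton polygon $\Gamma$ then joins some $u_0^d$, with $p\nmid d$, to $y^n$. Let $\nu(\Gamma)$ be twice the area under $\Gamma$, minus $d$.

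Each edge defines a primitive integral {\em weight} on the lattice, which is constant on the edge. This constant $N>0$ is the {\em level} of the edge. If $\tau,z$ is a basis of the lattice with weights $1,0$, we write $h=\tau^NQ(\tau,z)$. For $z_0\in k^*$ we put
\[
\lambda(z_0)=\dim_k k[[\tau,z-z_0]]/\langle NQ+\tau Q_\tau,\ Q_z\rangle .
\]

\begin{lemma}\label{newton}
If $h$ is prepared, then $\sigma(h)=\nu(\Gamma)+\sum\lambda(z_0)$, the sum being over all edges and all $z_0\in k^*$. If, moreover, $h$ has no monomial below a polygon $\Gamma'$ from $u_0^{d'}$ to $y^n$ with $p\nmid d'$, then $\sigma(h)\geqslant\nu(\Gamma')$.
\end{lemma}
\pf The ideal $\langle xh_x,yh_y\rangle$ of $\Lambda$ has colength $\sigma(h)+d$. Pull it back to a toric resolution on which each edge has its curve. On the open orbit of such a curve, the ideal is $\tau^N\langle NQ+\tau Q_\tau,Q_z\rangle$. At any other exceptional point it is generated by a vertex of $\Gamma$, since no vertex is a $p$-th power. So its divisor $D$ is the toric divisor defined by $\Gamma$, for which $-D^2$ is twice the area. The formula follows from (I2).

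For the inequality, add a general multiple of $u_0^{d'}$ to $h$. By semicontinuity $\sigma$ does not increase, and it only remains to compare areas. \cqd

We call $z_0$ a {\em Morse point} if it is a simple root of $Q_z(0,z)$ and $NQ(0,z_0)=0$.

\begin{lemma}\label{morse}
Let $p$ be odd and $h$ prepared, and consider an edge of level $N$.
\begin{enumerate}[{\rm (1)}]
\item If $p\nmid N$, then $\lambda$ vanishes except at the multiple roots of $Q(0,z)$, and double roots are Morse points.
\item If $p\mid N$ and the edge has length one, then $\lambda$ vanishes except at one Morse point. If the edge has length two and its midpoint is a $p$-th power, then $\lambda$ vanishes except at two Morse points.
\item If $\lambda(z_0)=1$, then $p\nmid N+1$.
\item At a Morse point, $\lambda$ is infinite or is an integer $r\geqslant1$ with $p\nmid N+r$. If every weight greater than $N$ is that of a monomial above $\Gamma$, any such $r$ can be obtained by adding multiples of these monomials to $h$. If $\Lambda$ has a monomial of weight one, this can be done independently at two Morse points of the edge.
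\end{enumerate}
\end{lemma}
\pf (1) is clear. In (2), $Q(0,z)$ is $z^a(\kappa+\kappa'z)$ with $p\nmid a(a+1)$, or $z^{pa}(\kappa z+\kappa'/z)$, where $\kappa\kappa'\neq0$; it suffices to differentiate. For (3), the linear part of $NQ+\tau Q_\tau$ at a zero of $Q_z$ is $(N+1)Q_\tau(0,z_0)\tau$.

For (4), solve $Q_z=0$ as $z=\zeta(\tau)$, and write $Q(\tau,\zeta(\tau))=\sum\beta_r\tau^r$. Then $\lambda(z_0)$ is the order of $\sum(N+r)\beta_r\tau^r$. Adding $\kappa\tau^{N+r}z^a$ to $h$ adds $\kappa z_0^a$ to $\beta_r$ and does not change the earlier coefficients. So the $\beta_r$ can be prescribed successively. For two points, multiply two consecutive lattice points of the edge by the $r$-th power of a monomial of weight one; the resulting linear system is invertible. \cqd

For $n=3$ and $h=y^3+a(x)y+b(x)$, a resultant computation gives
\begin{equation}\label{cubic}
3\sigma(h)=\ord\big(3(xb')^2+a\,(xa')^2\big).
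\end{equation}

\subsection*{The values that occur, for odd $p$}
Congruences are modulo $p$. The polygon $\Gamma_0$ through $u_0,\ldots,u_{\ell+1}$ has $\nu(\Gamma_0)=\ell$, and all its edges have level one. So $\ell=\min V(n,m)$. We call $\epsilon=\sigma(h)-\ell$ the {\em jump} of $h$.

Each row of the following table replaces the corresponding part of $\Gamma_0$ by the polygon through the listed points, and increases $\nu$ by $\epsilon_0$.
\[
\begin{array}{l|l|l|c|l}
 & \text{hypothesis} & \text{points} & \epsilon_0 & N\\ \hline
\mathsf A_i & b_i=2 & u_{i-1},\,u_i,\,u_{i+1} & 0 & 1\\
\mathsf B_i & b_i\geqslant4 & u_{i-1},\,u_i^2,\,u_{i+1} & 2 & 2,\text{ if } b_i=4\\
\mathsf C_i & b_i=3 & u_{i-1},\,u_{i+1} & 1 & \\
\mathsf D & b_1\geqslant3,\ d\geqslant2,\ p\nmid d & u_0^d,\,u_1^2,\,u_2 & d+1 & \\
\mathsf E & b_1,b_2\geqslant3 & u_0,\,u_1^2,\,u_2^2,\,u_3 & 5 & 2\\
\mathsf F & b_1=2,\ b_2\geqslant3 & u_0^2,\,u_2^2,\,u_3 & 6 & 2\\
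\mathsf G & b_1\geqslant5,\ p\geqslant5 & u_0^3,\,u_1^3,\,u_2 & 8 & 3\\
\mathsf H & b_1\geqslant7 & u_0^2,\,u_1^4,\,u_2 & 9 & 4
\end{array}
\]
Except for $\mathsf C_i$ with $p=3$, all levels are prime to $p$, so general coefficients give the jump $\epsilon_0$. Where $N$ is listed, there is an edge of level $N$ and length at least two for which some $u_i$ has weight one. Imposing a double root on it and using Lemma \ref{morse}, we obtain
\[
\text{every } \epsilon\geqslant\epsilon_0 \text{ with } \epsilon\not\equiv\epsilon_0-N .
\]
In row $\mathsf F$ the edge has length at least four, and with up to two double roots we obtain every $\epsilon\geqslant8$.

For $p=3$, the edge of $\mathsf C_i$ has level $3$ and one Morse point. As $u_i$ and $u_{i-1}$ have weights $2$ and $3$, Lemma \ref{morse}(4) gives every $\epsilon\geqslant2$ with $\epsilon\not\equiv1$. A general $h$ without $u_i$ has jump $2$.

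If $1\notin\G$, the jump $1$ is given by some $\mathsf A_i$ or $\mathsf C_i$. For $n=2$, row $\mathsf A_1$ gives every $\sigma$ prime to $p$. We now realize the jumps $\epsilon\geqslant2$ outside $\G$, for $n\geqslant3$.\medskip

\noindent{\bf Case 1:} $n=3$, so $p\geqslant5$. For the word $[3]$, row $\mathsf D$ leaves only the values $\sigma\equiv2$ with $\sigma\geqslant p+2$. For the word $[2,2]$, row $\mathsf A_1$ leaves only the values $\sigma\equiv1$ with $\sigma\geqslant p+1$.

If $3\mid d+m$ and $p\nmid d$, the segment from $u_0^d$ to $y^3$ has length three and level $d$, and $u_0$ has weight one. It gives every $\sigma\geqslant2d$ with $\sigma\not\equiv d$. Take $d=4$ for $[2,2]$. For $[3]$, take $d=5$ if $p\geqslant7$ and $d=8$ if $p=5$. Four values remain, and we obtain them from (\ref{cubic}). For $p=5$, the values $6$, $7$ and $12$ are given by $y^3+x^9$, $y^3+x^7y$ and $y^3+x^{18}$. For $p=7$, the value $9$ is given by $y^3+(x^7+x^{10})y$.\medskip

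\noindent{\bf Case 2:} $n\geqslant4$ and $b_1\geqslant3$. The jump $2$ is given by some $\mathsf B_i$, or by $\mathsf C_1$ if $p=3$, or by some $\mathsf A_i$ if $p\geqslant5$, unless $p\geqslant5$ and all $b_i=3$. In that event $2\notin\G$ means $\ell\geqslant3$, and we use $\mathsf C_1$ and $\mathsf C_3$ together.

Row $\mathsf D$ now leaves only the jumps $\epsilon\equiv1$ with $\epsilon\geqslant p+1$. If some $b_i$ is $2$ or $4$, they are given by $\mathsf A_i$ or $\mathsf B_i$. So assume that no $b_i$ is $2$ or $4$.

If $\ell\geqslant2$, row $\mathsf E$ gives them all, except $\epsilon=4$ for $p=3$. If $4\notin\G$, then $\ell\geqslant3$, and a general $h$ without $u_1$ and $u_3$ has jump $2+2$.

If $\ell=1$ and $p\geqslant5$, row $\mathsf G$ gives them all, except $\epsilon=6$ for $p=5$. This jump comes from the polygon $u_0^2,u_1^3,u_2$.

If $\ell=1$ and $p=3$, then $4\in\G$, and $n=5$ or $n\geqslant7$. For $n\geqslant7$, the polygon $u_0^2,u_0u_1,u_1^4,u_2$ gives $7$, and $\mathsf H$ gives $10,13,\ldots$. For $n=5$, take the polygon $u_0^2,u_0u_1,u_2$, with $\epsilon_0=5$. Its second edge has midpoint $u_1^3$, and $u_1$ has weight one. Its two Morse points give every $\epsilon\geqslant7$.\medskip

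\noindent{\bf Case 3:} $n\geqslant4$ and $b_1=2$. Row $\mathsf A_1$ leaves only the jumps $\epsilon\equiv-1$.

Suppose that $\ell\geqslant3$. If $b_3=p=3$, they are given by $\mathsf C_3$. Otherwise we obtain a jump $1$ from $\mathsf A_3$ or $\mathsf C_3$, or a jump $2$ from $\mathsf B_3$, and the rest of $\epsilon$ from $\mathsf A_1$. We must check that $\mathsf A_1$ and $\mathsf A_3$ do not interfere. If they concern the same edge, this is Lemma \ref{morse}(4). If not, first arrange $\lambda=1$ on the edge of $\mathsf A_3$, a condition on the terms of weight at most $2$. Then adjust the edge of $\mathsf A_1$ with the monomials $u_0^r$, $r\geqslant2$, which have weight at least $4$ on the other edge.

Suppose that the word is $[2,b]$, so that $b\geqslant3$ and $p\nmid n=2b-1$. Row $\mathsf F$ leaves only $\epsilon=4$ for $p=5$, and $\epsilon=2,5$ for $p=3$. For $p=5$, use $\mathsf B_2$ if $b=4$, and replace $u_2$ by $u_2^3$ in $\Gamma_0$ if $b\geqslant6$. If $b=5$, the segment $u_1,u_3$ has $\epsilon_0=3$ and level $5$, and a general multiple of $u_2^3$, of weight $6$, makes $\lambda=1$. For $p=3$, row $\mathsf B_2$ or $\mathsf C_2$ gives $2$, and also $5$ if $b\leqslant4$. If $b=7$, the segment $u_1,u_3$ gives $5$. For the other values of $b$ we have $5\in\G$.

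\subsection*{The values that do not occur, for odd $p$}
Let $h$ be prepared, with finite jump $\epsilon$. A monomial is {\em missing} if its coefficient in $h$ is zero.\medskip

\noindent{\bf Claim 1:} {\em If $b_1=2$, $\ell\leqslant2$ and $u_2$ occurs in $h$, then $\epsilon\not\equiv-1$.}\medskip

The part of $\Gamma$ from $u_0^d$ to $u_2=u_1^2/u_0$ has one or two edges. A single edge has level $d$ and length two, or level $2d$ and length one, and $\epsilon+1=d+\sum\lambda$. With two edges, the middle vertex is some $u_0^au_1$. Both have length one, their levels are $d$ and $2a+1$, and $\epsilon+1=2a+1+\sum\lambda$. In either case at most one point contributes, and Lemma \ref{morse} gives $p\nmid\epsilon+1$. This proves the claim and completes the case $n=2$.\medskip

\noindent{\bf Claim 2:} {\em If $1\in\G$, then $\epsilon\neq1$.}\medskip

If $u_1,\ldots,u_\ell$ all occur, every edge has length one and level $d$ or $1$, so $\epsilon=0$. If some $u_i$ is missing, then by semicontinuity $\epsilon$ is at least the jump of a general series without $u_i$, which is $2$. This proves the claim.\medskip

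For the other elements of $\G$ we have $\ell\leqslant2$. We will use the following observation.

$(*)$ Suppose that $b_i\geqslant3$, that $u_i$ is missing and that $u_{i-1},u_{i+1}$ occur. The other lattice points of the triangle $1,u_{i-1},u_{i+1}$ are powers of $u_i$. So either $\Gamma$ has a vertex $u_i^a$ with $2\leqslant a<b_i/2$ and $p\nmid a$, and $\epsilon=2a-2$; or it has the edge $u_{i-1},u_{i+1}$, and $\epsilon=b_i-2+\sum\lambda$. In the second alternative and for $p=3$, Lemma \ref{morse} gives $\epsilon\not\equiv1$ if $b_i=3$, $\epsilon=3$ if $b_i=5$, $\epsilon=5$ if $b_i=7$, and $\epsilon\geqslant6$ if $b_i=6$ or $b_i\geqslant8$.\medskip

\noindent{\bf Claim 3:} {\em If $2\in\G$, then $\epsilon\neq2$.}\medskip

If $u_0,u_1$ are both missing, then $\epsilon\geqslant3$, by Lemma \ref{newton} and the polygon $\mathsf D$ with $d=2$. If $u_1,u_2$ are both missing, then $\mathsf E$ gives $\epsilon\geqslant5$. Otherwise $\epsilon=0$, or $(*)$ gives $\epsilon=1$.\medskip

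\noindent{\bf Claim 4:} {\em If $4\in\G$, then $\epsilon\neq4$.}\medskip

If $u_1,\ldots,u_\ell$ occur, then $\epsilon=0$. If $u_1,u_2$ are both missing, then $\epsilon\geqslant5$. The situation $(*)$ never gives $4$. So assume that $u_0,u_1$ are missing and $u_2$ occurs.

If $u_0^2$ and $u_0u_1$ are both missing, then $\mathsf D$ with $d=4$ gives $\epsilon\geqslant5$, since $u_0^3$ is a cube. If $b_1\geqslant5$ and $u_1^2$ is missing, the polygon $u_0^2,u_0u_1,u_1^3,u_2$ gives $\epsilon\geqslant5$. In the remaining cases $\Gamma$ passes through $u_0u_1$, $u_1^2$ and $u_2$. Then $\epsilon=3+\sum\lambda$, and only edges of level $2$ contribute. By Lemma \ref{morse}(3), the sum is not $1$.\medskip

\noindent{\bf Claim 5:} {\em If $5\in\G$, then $\epsilon\neq5$.}\medskip

By Claim 1 and $(*)$, we may assume that $u_1,u_2$ are both missing. If $u_0$ is missing, then $\mathsf F$ gives $\epsilon\geqslant6$. If $u_2^2$ is missing, the polygon $u_0,u_2^3,u_3$ gives $\epsilon\geqslant6$. Otherwise $\Gamma$ is $u_0,u_2^2,u_3$, with edges of length one and levels $4$ and $2$, and $\epsilon=3$. This completes the proof of (b).

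\subsection*{The case $p=2$, $n=3$}
In (\ref{cubic}) we have $a\in x^{\overline m}k[[x^3]]$ and $b\in x^3k[[x^3]]$. Write $a=a_++a_-$ as the sum of its even and odd parts. Then $xa'=a_-$, so
\[
3\sigma(h)=\min\{\ord(\beta+a_+a_-^2),\ 3\ord a_-\},
\]
because $\beta+a_+a_-^2$ is even and $a_-^3$ is odd. Here $\beta=(xb')^2$ is an arbitrary element of $x^6k[[x^{12}]]$.

The odd values of $\sigma$ are therefore the possible orders of $a_-$. These are the positive integers congruent modulo $6$ to $1$ if $\overline m=1$, and to $5$ if $\overline m=2$. Taking $a=0$ gives all $\sigma\equiv2 \bmod 4$. If $4\mid\sigma$, then $3\sigma=\ord a_++2\ord a_-$ and $\ord a_+<\ord a_-$. For $\overline m=2$, the series $a=x^2+x^{5+6r}$ with $b=0$ give $\sigma=4+4r$. For $\overline m=1$ we have $\ord a_+\geqslant4$ and $\ord a_-\geqslant7$. If $\ord a_+=4$, then $\sigma\equiv2 \bmod 4$. So $\ord a_+\geqslant10$, $\ord a_-\geqslant13$ and $\sigma\geqslant12$. Finally, $a=x^{10}+x^{13+6r}$ with $b=0$ gives $\sigma=12+4r$. This proves (a).

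\subsection*{Large values}
The two remaining assertions rest on a local computation.

\begin{lemma}\label{models}
Let $Q=PU$, where $U$ is a unit of $k[[\tau,z]]$. Then $\lambda=I(NQ+\tau Q_\tau,Q_z)$ has the following values.
\[
\begin{array}{l|l|c}
P & \text{conditions} & \lambda\\ \hline
z^2+\tau^r & p \text{ odd},\ p\nmid N+r & r\\
z^3+\tau^rz & p=2,\ r \text{ odd} & 3r\\
z^3+\tau^r & p=2,\ N+r \text{ odd} & 2r\\
z^2+\tau^rz & p=2,\ N \text{ odd} & 2r\\
z^2+\tau^rz & p=2,\ N \text{ even},\ r\geqslant3,\ U_\tau(0)U_z(0)\neq0 & 2r+2
\end{array}
\]
\end{lemma}
\pf In the first four rows, use the weights for which $P$ is homogeneous. Up to constants, the initial forms of the two series are $NP+\tau P_\tau$ and $P_z$. They are coprime, and their intersection number is the stated one. In the last row, give $\tau$ and $z$ the weights $2$ and $r$. The initial forms are $U_\tau(0)\tau z^2$ and $U(0)\tau^r+U_z(0)z^2$, which are again coprime. \cqd

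Consider two such points together, with polynomials $P_1,P_2$ and exponents $r_1,r_2$. For odd $p$ take both polynomials quadratic in $z$; for $p=2$ take $P_1$ quadratic and $P_2$ cubic. The table shows that
\begin{equation}\label{large}
\lambda_1+\lambda_2 \text{ takes all large values, even if } r_1,r_2 \text{ must exceed a given bound.}
\end{equation}

To prove (c), choose an odd $N>0$ with $n\mid N+m$, and put $\tau=x^n$ and $z=y/x^N$. For distinct $z_i\in k^*$, the polynomial
\[
h=\tau^NP_1(\tau,z-z_1)P_2(\tau,z-z_2)(z-z_3)\cdots(z-z_{n-3})
\]
is admissible, and its polygon is the segment from $u_0^N$ to $y^n$. Deleting the squares in $h$ changes neither $\sigma$ nor the numbers $\lambda$. So Lemma \ref{newton} gives $\sigma(h)=N(n-1)+\lambda_1+\lambda_2$, and (\ref{large}) applies.

Finally, let $j\geqslant2$. By Theorem \ref{patch} we may assume that $j=g$. Put $n=n_g$, which is divisible by $p$. Let $G$ be a branch whose semigroup is generated by $\bar v_i=v_i/n$, $i<g$, and put $\bar N=n_{g-1}\bar v_{g-1}$. On the resolution of $G$, let $q$ be the point where the strict transform meets $B_{g-1}$.

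Suppose that $I(\phi,G)=v_g$ and that the strict transform of $\phi$ misses $q$. At $q$ we have $G=\xi^{\bar N}\eta$ and $\phi=\xi^{v_g}U$, with $U$ a unit. Hence
\[
f=G^n+\phi=\xi^{n\bar N}(\eta^n+\xi^{m_g}U).
\]
The last factor is the strict transform of a branch with semigroup $S$. This branch has order $n\bar N$ along $B_{g-1}$, as does $f$, so $f$ has no other factor. Thus $S(f)=S$, and $\mu(f)=\mu(\phi)$ because $df=d\phi$.

Write $v_g=\sum_{i<g}a_i\bar v_i$ with $a_0\in\mathbb Z$ and $0\leqslant a_i<n_i$ for $i\geqslant1$. From $n_iv_i<v_{i+1}$ we get
\[
\sum_{1\leqslant i<g}a_i\bar v_i\leqslant\bar N-\bar v_1,\qquad v_g>2\bar N,\qquad \bar N\geqslant\bar v_0\bar v_1 .
\]
So $a_0>\bar v_1+1\geqslant4$. Let $e=2$ if $p$ is odd and $e=3$ if $p=2$. Let $\psi$ be a reduced polynomial which is a product of $a_0-2-e$ general linear forms and, for each $i\geqslant1$, of $a_i$ branches having intersection number $\bar v_i$ with $G$. None of these passes through $q$, since a curve through $q$ has intersection number greater than $\bar N$ with $G$. Choose successively general constants $z_1,z_2$ and a general polynomial $u$ of degree one, and put
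\[
\phi_\infty=u\phi_0,\qquad \phi_0=(Y-z_1X)^2(Y-z_2X)^e\,\psi .
\]
Then $\phi_\infty$ satisfies the conditions on $\phi$ and $\mu(\phi_\infty)=\infty$. So $\infty\in V_{L_0}$.

At a point where $\phi_0\neq0$, the condition $d(u\phi_0)=0$ determines $u$ up to a scalar. The classes of $u$ form a plane, so a general $u$ satisfies this condition at finitely many points only. Hence, near the origin, $d\phi_\infty$ vanishes only on the two multiple lines. Now let
\[
\phi=u\psi X^{2+e}P_1(X,Y/X-z_1)\,P_2(X,Y/X-z_2),
\]
with $P_1,P_2$ as in (\ref{large}). This polynomial also satisfies the conditions on $\phi$, and it tends to $\phi_\infty$ as $r_1,r_2$ grow.

Blow up the origin once. The initial form of $\phi$, of degree $N$ say, is not a $p$-th power, so $d\phi$ has order exactly $N$ along the exceptional curve. By Lemma \ref{index},
\[
\mu(\phi)=1+N(N-2)+\sum\lambda_{q'},
\]
where $q'$ runs over that curve. Away from $z_1$ and $z_2$, the numbers $\lambda_{q'}$ are finite for $\phi_\infty$, and so they are the same for $\phi$ when $r_1,r_2$ are large. At $z_1$ and $z_2$ they are given by Lemma \ref{models}. In its last row, $U_z(0)\neq0$ and $U_\tau(0)\neq0$ hold by the general choice of $z_2$ and $u$, respectively. Thus $\mu(\phi)$ is a constant plus $\lambda_1+\lambda_2$, and (\ref{large}) finishes the proof. \cqd

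\section{Proof of Proposition \ref{gaps}}

Fix $T\geqslant5$. Let $\rho$ be the primitive vector of slope $1+1/(T+1/(T+1/(T+1/T)))$. Let $\alpha,\beta$ be its neighbours in the minimal regular fan containing it, so that $\rho=\alpha+\beta$ and $\det(\alpha,\beta)=1$. Put $\gamma_i=\beta+i\rho$, $(a,b)=\gamma_T$ and $d=a-T-1$. For a prime $p$ which is large with respect to $T$, take
\[
S=\langle pa,\ pb,\ pab+pd-1\rangle .
\]
We will show that the elements of $\M(S)$ smaller than $\min\M(S)+T-2$ all have the same parity. Since $T$ is arbitrary, this proves the proposition.

We name toric curves by their rays. The only site is $L_0$. It consists of the {\em first chain}
\[
(1,1),\ldots,\alpha,\ \rho,\ \gamma_T=B_1,\ \gamma_{T-1},\ldots,\gamma_0,\ldots,(1,2)
\]
and of the chain $R_2$, attached to $B_1$, whose rays in the second modification are
\[
(1,1),\ldots,(1,d-1),\ (2,2d-1),\ldots,(p-1,(p-1)d-1).
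\]
All these curves have self-intersection at most $-2$. Three curves of the first chain, which we call {\em large}, have self-intersection at most $-T$. They are $\rho$, the curve of slope $1+1/(T+1/T)$, which lies strictly between $(1,1)$ and $\alpha$, and the curve of slope $1+1/T$, which lies beyond $\gamma_0$.

Let $S(f)=S$, and let $G$ be a branch whose strict transform at the second centre is $\eta=0$. After scaling $G$, we have $f=G^p(1+h)$ near $L_0$, where $h$ vanishes on $L_0$ and has a simple zero on $B_2$. So $\mu(f)=c+\ind_{L_0}(dh)$. Let $H$ be the part of the divisor of $h$ supported on $L_0$. It is {\em anti-nef}, that is, $H\cdot C\leqslant0$ for every component $C$ of $L_0$.

Write $(r,s)^\perp=(s,-r)$ and $P=(1,a)$. Let $\psi$ be a polynomial in the coordinates of the first centre whose Newton polygon has vertices
\[
(0,a+1),\quad P,\quad P+\alpha^\perp,\quad P+T\rho^\perp,\quad (b+1,0).
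\]
For the weights $(a,b)$, this polygon bounds the convex hull of the monomials of weight at least $ab+d$. Indeed, those of weight less than $ab+a$ are $P+\alpha^\perp$, of weight $ab+d$, and $P+i\rho^\perp$, of weight $ab+a-i$, for $1\leqslant i\leqslant T$. The others lie on or above the polygon $(0,a+1),P,(b+1,0)$.

Let $Z$ be the part of the divisor of $\psi/G$ supported on $L_0$. At the second centre, $\psi/G$ is $\xi^d/\eta$ times a unit. So $Z$ has coefficient $d$ on $B_1$ and coefficients $d-1,\ldots,2,1,\ldots,1$ along $R_2$. We have $Z\cdot C=-1$ for five {\em marked} curves: $(1,1)$, $\alpha$, $\gamma_{T-1}$ and $\gamma_0$ in the first chain, and the last curve of $R_2$. For the others, $Z\cdot C=0$. The coefficients of $Z$ are positive and bounded independently of $p$.\medskip

\noindent{\bf Claim:} $H\geqslant Z$.\medskip

The cycle $H_1=\min(H,Z)$ is anti-nef with positive coefficients. Let $y_0$ be its coefficient on $B_1$, let $y_i$ be that on the curve $(1,i)$ of $R_2$, and put $\delta=y_0-y_1$. Let $H_2$ be its part on the first chain, regarded on the first toric surface. Then $H_2\cdot B_1\leqslant\delta$, and $H_2\cdot C\leqslant0$ for the other curves of that chain.

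An anti-nef cycle on the toric surface is the divisor of a monomial ideal. So $\delta\leqslant0$ would give $y_0\geqslant a>d$, which is false. The sequence $y_i$ is concave, hence $1\leqslant y_{d-1}\leqslant y_0-(d-1)\delta$. This forces $\delta=1$, $y_0=d$ and $H_1=Z$ on $R_2$. Adding to $H_2$ the exceptional divisor of $G$, we get an anti-nef cycle with coefficient $ab+d$ on $B_1$. By the description of the polygon of $\psi$, it is at least the exceptional divisor of $\psi$. Hence $H_1=Z$, proving the claim.\medskip

Put $A=H-Z$ and $\Phi(H)=H\cdot(K+E-H)$. If the coefficients of $H$ are prime to $p$, then $dh$ has the same orders as $h$ along $L_0$, so $\mu(f)\geqslant c+\Phi(H)$.

If $A$ has coefficient zero on an unmarked curve $C$, then $A\cdot C=H\cdot C\leqslant0$, so it has coefficient zero on the neighbours of $C$. Removing the marked curves from the graph of $L_0$ leaves four connected parts. One is $\gamma_1,\ldots,\gamma_{T-2}$. Each of the other three contains a large curve, and every marked curve is adjacent to one of these three. There are thus two cases.\medskip

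\noindent{\bf Case 1:} $A$ contains a large curve. Replace $f$ by $f+\kappa G^{p-2}\psi^2$, with $\kappa$ general. This preserves the semigroup and the resolution, and does not increase $\mu$. It replaces $H$ by $\min(H,2Z)$, whose coefficients are less than $p$, and $A$ still contains the large curve. As $H$ and $Z$ are anti-nef,
\[
A\cdot E\geqslant A\cdot A_{\rm red}\geqslant H\cdot A_{\rm red}\geqslant H\cdot A .
\]
Therefore
\[
\Phi(H)-\Phi(Z)=A\cdot K+A\cdot(E-H)-A\cdot Z\geqslant A\cdot K\geqslant T-2 .
\]

\noindent{\bf Case 2:} $A$ is supported on $\gamma_1,\ldots,\gamma_{T-2}$. These are $(-2)$-curves, so the coefficients $A_0,\ldots,A_{T-1}$ of $A$ on the $\gamma_i$ form a concave sequence, with $A_0=A_{T-1}=0$ and $A_1,A_{T-2}\leqslant1$. Hence $A_i=\min(i,e,T-1-i)$ for an integer $e$ with $0\leqslant2e\leqslant T-1$. The coefficients of $H$ are less than $p$, and
\[
\Phi(H)-\Phi(Z)=-A^2=2e .
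\]
If $2e<T-2$, then $H\cdot C=-1$ on five pairwise disjoint curves and $H\cdot C=0$ on the others. So the rest of the divisor of $h$ meets $L_0$ transversally at smooth points. It avoids $L_0\cap B_2$, since $h$ has a simple zero on $B_2$. Thus all the numbers $\lambda_q$ of $dh$ vanish, and $\mu(f)=c+\Phi(Z)+2e$.\medskip

In both cases $\mu(f)-c-\Phi(Z)$ is either a non-negative even number or at least $T-2$. It is zero for $f+\kappa G^{p-1}\psi$ with $\kappa$ general, which has semigroup $S$ and $H=Z$. \cqd

\begin{thebibliography}{HRS2}

\bibitem[AC]{AC} E. Artal Bartolo and P. Cassou-Nogu\`es, {\em Milnor number of plane curve singularities in arbitrary characteristic}, Ann. Polon. Math.; arXiv:2409.13520.

\bibitem[Bo]{Bo} A. Bodin, {\em Jump of Milnor numbers}, Bull. Braz. Math. Soc. 38 (2007).

\bibitem[Ca]{Ca} A. Campillo, {\em Algebroid Curves in Positive Characteristic}, Lecture Notes in Math. 813, Springer, 1980.

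\bibitem[De]{De} P. Deligne, {\em La formule de Milnor}, SGA 7 II, Expos\'e XVI, Lecture Notes in Math. 340, Springer, 1973.

\bibitem[GP1]{GP1} E. R. Garc\'ia Barroso and A. P\l oski, {\em The Milnor number of plane irreducible singularities in positive characteristic}, Bull. London Math. Soc. 48 (2016).

\bibitem[GP2]{GP2} E. R. Garc\'ia Barroso and A. P\l oski, {\em On the Milnor formula in arbitrary characteristic}, arXiv:1812.06512.

\bibitem[Gr]{Gr} A. Grothendieck, {\em \'El\'ements de g\'eom\'etrie alg\'ebrique III, premi\`ere partie}, Publ. Math. IH\'ES 11 (1961).

\bibitem[HS]{HS} D. Harbater and K. Stevenson, {\em Patching and thickening problems}, J. Algebra 212 (1999).

\bibitem[HRS1]{HRS1} A. Hefez, J. H. O. Rodrigues and R. Salom\~ao, {\em The Milnor number of a hypersurface singularity in arbitrary characteristic}, arXiv:1507.03179.

\bibitem[HRS2]{HRS2} A. Hefez, J. H. O. Rodrigues and R. Salom\~ao, {\em The Milnor number of plane branches with tame semigroup of values}, arXiv:1708.07412.

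\bibitem[Io]{Io} I. N. Iomdin, {\em Complex surfaces with a one-dimensional set of singularities}, Siberian Math. J. 15 (1974).

\bibitem[KS]{KS} K. Kato and T. Saito, {\em On the conductor formula of Bloch}, Publ. Math. IH\'ES 100 (2004).

\bibitem[Ko]{Ko} A. G. Kouchnirenko, {\em Poly\`edres de Newton et nombres de Milnor}, Invent. Math. 32 (1976).

\bibitem[Li]{Li} Q. Liu, {\em Algebraic Geometry and Arithmetic Curves}, Oxford University Press, 2002.

\bibitem[MW]{MW} A. Melle-Hern\'andez and C. T. C. Wall, {\em Pencils of curves on smooth surfaces}, Proc. London Math. Soc. 83 (2001).

\bibitem[Sa]{Sa} T. Saito, {\em Vanishing cycles and geometry of curves over a discrete valuation ring}, Amer. J. Math. 109 (1987).

\bibitem[St]{St} J. Stix, {\em A logarithmic view towards semistable reduction}, J. Algebraic Geom. 14 (2005).

\end{thebibliography}

\end{document}
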